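# A short proof of equilibrium fluctuations for a nongradient energy-conserving model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández proved that the energy fluctuation field of a nongradient diffusion on spheres converges to an Ornstein–Uhlenbeck process, with a diffusion coefficient given by Varadhan's variational formula. We give a short proof under the same hypotheses. It uses no spectral gap estimate, no classification of closed forms and no equivalence of ensembles. It also gives convergence in $\mathcal H_{-k}$ for every $k>1/2$, which is optimal, in place of $k>3/2$.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb T_N=\mathbb Z/N\mathbb Z$. Let $a\in C^1(\mathbb R^2)$ have bounded first derivatives and satisfy $0<a_-\le a\le a_+<\infty$. Put
$$
a_x=a(p_x,p_{x+1}),\qquad \partial_x=\partial/\partial p_x,\qquad X_x=p_{x+1}\partial_x-p_x\partial_{x+1}.
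$$
Fix $y>0$. Let $\nu_N$ and $\nu$ be the laws of independent $\mathcal N(0,y^2)$ variables indexed by $\mathbb T_N$ and by $\mathbb Z$. Let $p(t)$ be the diffusion on $\mathbb R^{\mathbb T_N}$ with generator
$$
Lf=\frac{N^2}{2}\sum_{x\in\mathbb T_N}X_x(a_xX_xf),
$$
started from its reversible measure $\nu_N$. The energy fluctuation field is
$$
Y^N_t(H)=N^{-1/2}\sum_{x\in\mathbb T_N}H(x/N)\,\bigl(p_x(t)^2-y^2\bigr).
$$

**The limit.** Let $\tau$ be the shift on functions on $\mathbb R^{\mathbb Z}$, with $\tau p_x=p_{x+1}$. A function is *local* if it depends on finitely many coordinates. For smooth local $F$ put
$$
\nabla F=\sum_{x\in\mathbb Z}X_0\tau^xF=\sum_{x\in\mathbb Z}\tau^{-x}X_xF .
$$
These sums are finite. The diffusion coefficient is
$$
\hat a=y^{-4}\inf_F E_\nu\bigl[a_0\,(p_0p_1+\nabla F)^2\bigr],\tag{1}
$$
where, as in [H, §3], $F$ ranges over real local Schwartz functions. Let $Y$ be the stationary Ornstein–Uhlenbeck process, that is, the centered Gaussian process with
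$$
\mathbb E[Y_t(H)Y_s(G)]=2y^4\int_{\mathbb T}H\;e^{\hat a|t-s|\Delta}G.\tag{2}
$$
The prefactor is $\operatorname{Var}(p_0^2)=2y^4$. This is the value derived in [H, §3]; the $4y^4$ displayed in [H, §2] is a misprint.

**The space.** Let $(e_n)_{n\ge1}$ be a real orthonormal basis of $L^2(\mathbb T)$ with $\|e_n\|_\infty\le C$ and $\operatorname{Lip}(e_n)\le Cn$. Let $\mathcal H_{-k}$ be the Hilbert space with norm
$$
\|Y\|_{-k}^2=\sum_{n\geq 1}n^{-2k}\,Y(e_n)^2 .
$$
The basis $e_n(z)=\sqrt2\sin(\pi nz)$, $0\le z\le1$, gives the space used in [H]. The Fourier basis gives the periodic Sobolev space.

**Theorem.** *For every $T>0$ and $k>1/2$, $Y^N$ converges in law to $Y$ in $C([0,T],\mathcal H_{-k})$.*

The range of $k$ is optimal, since $\|Y_0\|_{-1/2}=\infty$ almost surely.

### Previous work

Hernández [H] proved the theorem for $k>3/2$, and I know of no other proof for this model. He follows the nongradient method of Varadhan [V] and Quastel [Q], which Lu [Lu], Chang [C] and Funaki [F] had applied to fluctuations. His proof needs:

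- the asymptotics of microcanonical central limit variances, and the equivalence of ensembles;
- a sharp spectral gap, deduced from Janvresse's theorem on the Kac walk;
- the integration of closed differential forms on spheres;
- a classification of shift-invariant closed forms.

Later treatments of related models [OS, DS] also use a spectral gap.

Some of these steps have been avoided for other models. Savu [S] classifies closed forms for Ginzburg–Landau vector fields by Hermite expansion and Fourier analysis. Erignoux and Simon [ES] need no spectral gap for a harmonic chain, because its generator preserves the degree of polynomials. Our $L$ does not. The works [GMN, GZ] use two-scale expansions based on quantitative homogenization estimates.

### What is new

All four ingredients above are replaced by Lemma 1, whose proof takes about a page.

The classical argument starts from an arbitrary closed form. It must construct a potential for the form, and then bound that potential by the spectral gap. We work instead with the resolvent of a single Fourier mode. The only forms that occur then come with a potential, and the resolvent equation already bounds it in $L^2$. The boundary terms are identified by the ergodicity of the shift.

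The other tools are known. Local correctors, and the construction of local functions by conditioning on a block, come from [V]. Resolvent martingales go back to [KV]; see also [JL]. The comparison of a resolvent with a corrected test function is standard in homogenization and is used for particle systems in [GMN]. Working at one frequency is the Bloch wave idea [CV]. Hermite expansions are used in [S, ES], and tightness by time reversal is due to Lyons and Zheng [LZ]. The proof below relies only on textbook results.

## 2. Preliminaries

Replace $p$ by $p/y$ and $a$ by $a(y\,\cdot,y\,\cdot)$. This divides $Y^N$ by $y^2$ and leaves $\hat a$ unchanged, so **we assume $y=1$**.

Functions may be complex. We write $E=E_\nu$, $\langle f,h\rangle=E[f\bar h]$, and $\|\cdot\|$ for $L^2$ norms. We identify $\mathbb T_N$ with $\Lambda_N=\mathbb Z\cap(-N/2,N/2]$, so that $L^2(\nu_N)\subset L^2(\nu)$. The cyclic shift on $L^2(\nu_N)$ is denoted by $\sigma$. Conditional expectation given $(p_x)_{x\in A}$ is denoted by $E_A$.

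Let $\mathcal C$ be the space of smooth local functions whose derivatives of all orders grow at most polynomially. Since $X_x$ generates rotations, which preserve $\nu$,
$$
\langle X_xf,h\rangle=-\langle f,X_xh\rangle\qquad(f,h\in\mathcal C).\tag{3}
$$

### The process

Let $(\mathcal E,\mathcal D_N)$ be the closure in $L^2(\nu_N)$ of the form
$$
\mathcal E(v,w)=\frac{N^2}{2}\sum_{x\in\mathbb T_N}\langle a_xX_xv,X_xw\rangle,\qquad v,w\in C_c^\infty .
$$
For $w\in\mathcal D_N$, the derivatives $X_xw\in L^2$ are defined by closure, and (3) extends to $f=w$.

The symmetric diffusion associated with this form [FOT] is $p(t)$. Indeed, it solves the martingale problem for $L$, and that problem has a unique solution: paths stay on their initial sphere, Girsanov's theorem removes the drift $\frac{N^2}2\sum_x(X_xa_x)X_x$, and the remaining coefficients are locally Lipschitz.

We also write $L$ for the self-adjoint generator, which commutes with $\sigma$. For $w\in\operatorname{Dom}L$, Dynkin's martingale
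$$
M_t[w]=w(p(t))-w(p(0))-\int_0^tLw(p(s))\,ds
$$
satisfies
$$
\mathbb E|M_t[w]|^2=2t\,\mathcal E(w,w).\tag{4}
$$
By Itô's formula, every real $w\in\mathcal C\cap L^2(\nu_N)$ lies in $\operatorname{Dom}L$, and $M[w]$ is continuous with quadratic variation $\int_0^t\Gamma(w)(p(s))\,ds$, where
$$
\Gamma(w)=N^2\sum_{x\in\mathbb T_N}a_x(X_xw)^2 .
$$

### The corrector

Put $q=p_0p_1$ and $\psi_F=q+\nabla F$. Let $\mathcal G$ be the closure of $\{\nabla F:F\in\mathcal C\}$ in $L^2(\nu)$. Local Schwartz functions give the same closure: multiply $F$ by a smooth cutoff in its variables and use dominated convergence.

We have $\|q\|=1$. Also $q\perp\mathcal G$, because (3) and telescoping give
$$
\langle\nabla F,q\rangle=\sum_x\langle X_xF,p_xp_{x+1}\rangle=\sum_x\langle F,p_x^2-p_{x+1}^2\rangle=0 .
$$

Let $\psi$ be the unique minimizer of $E[a_0|\psi|^2]$ on the closed affine space $q+\mathcal G$. It is real, it is an $L^2$ limit of functions $\psi_F$ with $F\in\mathcal C$ real, and $E[a_0\psi^2]=\hat a$ by (1).

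Minimality gives $a_0\psi\perp\mathcal G$, and hence $\langle a_0\psi,q\rangle=\langle a_0\psi,\psi\rangle=\hat a$. Therefore
$$
g:=a_0\psi-\hat a\,q\quad\text{is orthogonal to }\mathcal G+\mathbb Cq.\tag{5}
$$

### Two facts about polynomials

The products of normalized Hermite polynomials $\prod_xh_{\alpha_x}(p_x)$ form an orthonormal basis of $L^2(\nu)$. Since $h_j'=\sqrt j\,h_{j-1}$, every polynomial $w$ of total degree at most $m$ satisfies
$$
\sum_x\|\partial_xw\|^2\le m\|w\|^2.\tag{6}
$$

Let $\Pi_m$ be the orthogonal projection that keeps the basis elements of total degree at most $m$. It preserves $L^2(\nu_N)$ and commutes with $\sigma$. Moreover,
$$
\Pi_mX_0w=X_0\Pi_mw\qquad(w\in\mathcal D_N).\tag{7}
$$
Indeed, $X_0$ does not raise degrees. So $X_0\Pi_mw$ has degree at most $m$, while by (3) the function $X_0(w-\Pi_mw)$ is orthogonal to all polynomials of degree at most $m$.

## 3. The key lemma

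Fix $\kappa\in\{2\pi,4\pi,\dots\}$, and put
$$
\theta=\kappa/N,\qquad D=N^{3/2}X_0 .
$$
Call $w\in\mathcal D_N$ a *wave* if $\sigma w=e^{-i\theta}w$. For example, $\sum_xe^{i\theta x}\sigma^xh$ is a wave for every $h\in\mathcal D_N$. A wave satisfies
$$
X_xw=e^{i\theta x}\sigma^xX_0w,\qquad\text{and, if it is smooth,}\qquad\partial_xw=e^{i\theta x}\sigma^x\partial_0w.\tag{8}
$$

**Lemma 1.** *If $w_N\in\mathcal D_N$ are waves and $\|w_N\|+\|Dw_N\|$ is bounded, then $\langle g,Dw_N\rangle\to0$.*

**Proof.** *Step 1: reduction to bounded degree.* By (7), the functions $\Pi_mw_N$ satisfy the same hypotheses, and
$$
|\langle g,Dw_N\rangle-\langle g,D\Pi_mw_N\rangle|\le\|g-\Pi_mg\|\,\|Dw_N\| .
$$
The right side tends to $0$ as $m\to\infty$, uniformly in $N$. We may therefore assume that all $w_N$ are polynomials of degree at most a fixed $m$. Put
$$
\xi_N=Dw_N,\qquad\eta_N=N^{1/2}\partial_0w_N .
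$$
By (8) and (6),
$$
\|\eta_N\|^2=\sum_x\|\partial_xw_N\|^2\le m\|w_N\|^2 .
$$
So every subsequence has a further subsequence along which $\xi_N\rightharpoonup\xi$ and $\eta_N\rightharpoonup\eta$ weakly in $L^2(\nu)$. By (5), it suffices to show that $\xi\in\mathcal G+\mathbb Cq$.

*Step 2: identification of $\eta$.* By (8) and the definition of $X_0$,
$$
N^{-1}\xi_N=p_1\eta_N-e^{i\theta}p_0\,\sigma\eta_N .
$$
Pair this with $h\in\mathcal C$, and note that $\sigma^{-1}(p_0h)=\tau^{-1}(p_0h)$ for large $N$. In the limit, the integrable function $p_1\eta-p_0\,\tau\eta$ annihilates $\mathcal C$, so it vanishes. This says that $\eta/p_0$ is invariant under $\tau$. Since $\nu$ is ergodic for the shift,
$$
\eta=c\,p_0\quad\text{for some }c\in\mathbb C .
$$

*Step 3: conditioning on a macroscopic interval.* Let $\ell=\lfloor N/\kappa\rfloor$ and $I=\{1,\dots,\ell\}$. Define the polynomial
$$
F_N=N^{1/2}E_Iw_N\in\mathcal C .
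$$
We compute $\nabla F_N=\sum_{x=0}^{\ell}\tau^{-x}X_xF_N$.

For $1\le x<\ell$, the operator $X_x$ commutes with $E_I$. At the two ends, $X_\ell F_N=p_{\ell+1}\partial_\ell F_N$ and $X_0F_N=-p_0\partial_1F_N$, and both $\partial_\ell$ and $\partial_1$ commute with $E_I$. Finally, for $1\le x\le\ell$ the sets $I$ and $I-x$ lie in $\Lambda_N$, so $E_I\sigma^x=\tau^xE_{I-x}$ on $L^2(\nu_N)$. Thus (8) gives
$$
\nabla F_N=\frac1N\sum_{x=1}^{\ell-1}e^{i\theta x}E_{I-x}\xi_N\;+\;e^{i\theta\ell}\,p_1E_{I-\ell}\eta_N\;-\;e^{i\theta}\,p_0\,\tau E_{I-1}\eta_N.\tag{9}
$$

Each of the three terms is bounded in $L^2(\nu)$. For the last two, this holds because $p_1$, respectively $p_0$, is independent of the factor it multiplies. We can therefore find their weak limits by pairing with a fixed $h\in\mathcal C$.

We have $E_{I-x}h=h$ for all but a bounded number of $x\in I$. So the first term converges weakly to
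$$
\Bigl(\int_0^{1/\kappa}e^{i\kappa z}\,dz\Bigr)\xi=\frac{e^i-1}{i\kappa}\,\xi .
$$

The orthogonal projections $E_{I-\ell}$ and $E_{I-1}$ converge strongly to $E_{(-\infty,0]}$ and $E_{[0,\infty)}$, and both limits fix $\eta=cp_0$. So $E_{I-\ell}\eta_N$ and $E_{I-1}\eta_N$ both converge weakly to $cp_0$. Since $\theta\ell\to1$, the last two terms of (9) converge weakly to $e^icq$ and $-cq$. Altogether,
$$
\nabla F_N\rightharpoonup(e^i-1)\Bigl(\frac{\xi}{i\kappa}+cq\Bigr).
$$
The closed subspace $\mathcal G$ is weakly closed, and $e^i\ne1$. Hence $\xi\in\mathcal G+\mathbb Cq$. ∎

## 4. The martingale approximation

For a function $H$ on $\mathbb T$, put
$$
f_H=N^{-1/2}\sum_xH(x/N)(p_x^2-1).
$$
Then $Y^N_t(H)=f_H(p(t))$, and
$$
X_xf_H=-2N^{-1/2}\bigl[H(\tfrac{x+1}N)-H(\tfrac xN)\bigr]\,p_xp_{x+1}.\tag{10}
$$
For smooth $H$, real $F\in\mathcal C$ and large $N$, define the corrected field
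$$
v_H=f_H-2N^{-3/2}\sum_xH'(x/N)\,\sigma^xF .
$$
As $N\to\infty$ with $H$ and $F$ fixed,
$$
v_H=f_H+o(1),\qquad N^{3/2}X_xv_H=-2H'(x/N)\,\sigma^x\psi_F+o(1),\tag{11}
$$
with errors in $L^2$, uniformly in $x$. The first estimate is the triangle inequality. The second follows from (10) and the smoothness of $H$, because $\sum_{x'}X_x\sigma^{x'}F=\sigma^x\nabla F$ and only sites $x'$ within a bounded distance of $x$ contribute.

Define
$$
K^N_t(H)=Y^N_t(H)-Y^N_0(H)-\hat a\int_0^tY^N_s(H'')\,ds .
$$

**Lemma 2.** *For every trigonometric polynomial $H$ there is a constant $C$, independent of $F$, such that*
$$
\limsup_{N\to\infty}\ \sup_{t\le T}\ \bigl\|K^N_t(H)-M_t[v_H]\bigr\|\le C\,\|\psi_F-\psi\| .
$$

**Proof.** For constant $H$, both $K^N(H)$ and $M[v_H]$ vanish by conservation of energy. By linearity and complex conjugation, we may therefore take $H(z)=e^{i\kappa z}$ with $\kappa$ as in Section 3. Write $f=f_H$, $v=v_H$ and $\lambda=\hat a\kappa^2$. Put
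$$
u=(1+\lambda)(1-L)^{-1}f,\qquad w=u-v .
$$
Since $L$ commutes with $\sigma$, the functions $f,v,u,w$ are all waves. Pairing $(1-L)w=(1+\lambda)f-v+Lv$ with $w$ gives
$$
\|w\|^2+\mathcal E(w,w)=\langle f-v,w\rangle+\lambda\langle f,w\rangle-\mathcal E(v,w).\tag{12}
$$

By (8), all bonds contribute equally to the Dirichlet form of two waves. Using also (11) at $x=0$, we get
$$
\mathcal E(w,w)=\tfrac12\langle a_0Dw,Dw\rangle,
$$
$$
\mathcal E(v,w)=\tfrac12\langle a_0Dv,Dw\rangle=-i\kappa\langle a_0\psi_F,Dw\rangle+o(1)\|Dw\| .
$$

Since $w$ is a wave, $e^{i\theta x}\langle p_x^2-1,w\rangle$ does not depend on $x$, so it equals $N^{-1/2}\langle f,w\rangle$. By (3),
$$
\langle q,Dw\rangle=N^{3/2}\langle p_0^2-p_1^2,w\rangle=N(1-e^{-i\theta})\langle f,w\rangle .
$$
As $N(1-e^{-i\theta})\to i\kappa$, it follows that
$$
\lambda\langle f,w\rangle=-i\kappa\,\hat a\,\langle q,Dw\rangle+o(1)\|Dw\| .
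$$

Let $A_N=(\|w\|^2+\|Dw\|^2)^{1/2}$. Since $a_0\psi_F-\hat aq=g+a_0(\psi_F-\psi)$, equation (12) becomes
$$
\|w\|^2+\tfrac12\langle a_0Dw,Dw\rangle=i\kappa\bigl\langle g+a_0(\psi_F-\psi),\,Dw\bigr\rangle+o(1)A_N .
$$
Hence
$$
\min(1,a_-/2)\,A_N^2\le\kappa\,|\langle g,Dw\rangle|+\bigl(\kappa a_+\|\psi_F-\psi\|+o(1)\bigr)A_N.\tag{13}
$$
We use (13) twice. First, since $|\langle g,Dw\rangle|\le\|g\|A_N$, it shows that $A_N$ is bounded. Lemma 1 then gives $\langle g,Dw\rangle\to0$, and (13) yields
$$
\limsup_NA_N\le C\|\psi_F-\psi\|,\tag{14}
$$
with $C$ depending only on $\kappa$ and $a_\pm$.

Finally, let $\zeta=u-f=w+(v-f)$, so that $\|\zeta\|\le A_N+o(1)$. The resolvent equation reads $Lu=-\lambda f+\zeta$. Since $\hat aH''=-\lambda H$, the definition of $M_t[u]$ gives
$$
K^N_t(H)-M_t[v]=M_t[w]-\zeta(p(t))+\zeta(p(0))+\int_0^t\zeta(p(s))\,ds .
$$
By (4) and stationarity, the right side has norm at most $\sqrt{a_+T}\,A_N+(2+T)\|\zeta\|$. Now apply (14). ∎

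## 5. Proof of the theorem

### Tightness

Let $H$ be real and Lipschitz, let $r\ge2$, and write $\|\cdot\|_{L^r}$ for the $L^r$ norm. The Marcinkiewicz–Zygmund inequality for independent centered variables gives
$$
\|Y^N_t(H)\|_{L^r}\le C_r\|H\|_\infty.\tag{15}
$$

By reversibility, $(p(t-s))_{0\le s\le t}$ has the same law as $(p(s))_{0\le s\le t}$. Hence
$$
M^*_t=f_H(p(0))-f_H(p(t))-\int_0^tLf_H(p(s))\,ds
$$
has the same law as $M_t[f_H]$. The integrals cancel in the difference:
$$
Y_t^N(H)-Y_0^N(H)=\tfrac12\bigl(M_t[f_H]-M^*_t\bigr).
$$
By (10), $\Gamma(f_H)\le4a_+\operatorname{Lip}(H)^2\,N^{-1}\sum_xp_x^2p_{x+1}^2$. The Burkholder–Davis–Gundy inequality and stationarity therefore give
$$
\|Y^N_t(H)-Y^N_s(H)\|_{L^r}\le C_r\operatorname{Lip}(H)\,|t-s|^{1/2}.\tag{16}
$$
By Kolmogorov's criterion, $Y^N(H)$ is tight in $C([0,T],\mathbb R)$.

Now choose $\gamma\in(0,1)$ and $k'$ with $\frac12+\gamma<k'<k$. By (15), (16) and the triangle inequality in $L^{r/2}$,
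$$
\bigl(\mathbb E\|Y^N_t-Y^N_s\|_{-k'}^r\bigr)^{2/r}\le C_r\sum_nn^{-2k'}\min\bigl(1,n^2|t-s|\bigr)\le C_r'\,|t-s|^\gamma .
$$
Also $\mathbb E\|Y_0^N\|_{-k'}^2$ is bounded, by (15). Take $r>2/\gamma$. Kolmogorov's criterion then bounds, uniformly in $N$, the expectation of a Hölder norm of $Y^N$ as a path in $\mathcal H_{-k'}$. The embedding $\mathcal H_{-k'}\subset\mathcal H_{-k}$ is compact. By the Arzelà–Ascoli theorem, $Y^N$ is tight in $C([0,T],\mathcal H_{-k})$.

### Identification of the limit

Let $(\phi_j)_{j\ge1}$ be the real orthonormal Fourier basis, with $\hat a\phi_j''=-\lambda_j\phi_j$. Fix $J$. The processes $Z^N=(Y^N(\phi_j))_{j\le J}$ are tight in $C([0,T],\mathbb R^J)$. Let $Z$ be a limit point. By the central limit theorem, the $Z_j(0)$ are independent $\mathcal N(0,2)$ variables. Put
$$
W_j(t)=Z_j(t)-Z_j(0)+\lambda_j\int_0^tZ_j(s)\,ds .
$$

Fix $b\in\mathbb R^J$ and a real $F\in\mathcal C$. Let $H=\sum_jb_j\phi_j$ and $M=M[v_H]$. By (11), in $L^1$,
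$$
\Gamma(v_H)=\frac4N\sum_xH'(x/N)^2\,\sigma^x(a_0\psi_F^2)+o(1)\ \longrightarrow\ \rho_F:=4\,E[a_0\psi_F^2]\int_{\mathbb T}(H')^2 .
$$
The convergence holds because the summands have bounded variance and a bounded range of dependence.

Fix $s<t$, and let $\Phi$ be a continuous functional of the path on $[0,s]$ with $|\Phi|\le1$. Apply Itô's formula to
$$
t'\mapsto\exp\bigl\{i(M_{t'}-M_s)-\rho_F(t-t')/2\bigr\},\qquad s\le t'\le t .
$$
This process has modulus at most $1$, so stationarity gives
$$
\Bigl|\mathbb E\bigl[\Phi(Z^N)e^{i(M_t-M_s)}\bigr]-e^{-\rho_F(t-s)/2}\,\mathbb E\,\Phi(Z^N)\Bigr|\le\frac{t-s}2\,E\bigl|\Gamma(v_H)-\rho_F\bigr|\longrightarrow0 .
$$
By Lemma 2 we may replace $M$ by $K^N(H)$, which is a continuous functional of $Z^N$, at an asymptotic cost of at most $2C\|\psi_F-\psi\|$. Passing to the limit,
$$
\Bigl|\mathbb E\bigl[\Phi(Z)e^{ib\cdot(W(t)-W(s))}\bigr]-e^{-\rho_F(t-s)/2}\,\mathbb E\,\Phi(Z)\Bigr|\le2C\|\psi_F-\psi\| .
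$$
Now let $\psi_F\to\psi$ in $L^2$. The right side tends to $0$, and $\rho_F\to4\hat a\int(H')^2=4\sum_j\lambda_jb_j^2$.

Thus $W(t)-W(s)$ is independent of the path of $Z$ up to time $s$, and is centered Gaussian with covariance $4(t-s)\operatorname{diag}(\lambda_j)$. So $W$ is a Brownian motion with this covariance, independent of $Z(0)$.

The linear equations $dZ_j=-\lambda_jZ_j\,dt+dW_j$ now determine the law of $Z$. Its components are independent centered Gaussian processes with covariances $2e^{-\lambda_j|t-s|}$. By (2), this is the law of $(Y(\phi_j))_{j\le J}$.

It follows that any finite family of variables $Y^N_{t_i}(H_i)$, with the $H_i$ real trigonometric polynomials, converges jointly in law to $(Y_{t_i}(H_i))$. The bound (15) also holds for $Y$. By uniform approximation, the convergence therefore extends to all continuous $H_i$, and in particular to the functions $e_n$.

The coordinates $Y_t(e_n)$ determine a law on $C([0,T],\mathcal H_{-k})$. So the tight sequence $Y^N$ has the law of $Y$ as its only limit point. ∎
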